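\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\gam}{\Gamma}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Hamiltonicity and independent cup products]{Hamiltonicity via linear independence of cup products in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores, Kahrobaei and Koberda proved that a graph $\gam$ on $n$ vertices is Hamiltonian exactly when every basis of $H^1(A(\gam),F)$ can be ordered so that consecutive cup products are nonzero. We prove that in characteristic two these products can be made linearly independent, and that Hamiltonicity can be read off from any single basis. In all other characteristics the products can be made to span a space of dimension at least $\lfloor n/2\rfloor$, and this is optimal up to an additive constant.
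\end{abstract}

\maketitle

\section{Introduction}

Let $\gam$ be a finite simplicial graph with $n$ vertices. Its right-angled Artin group $A(\gam)$ has one generator for each vertex, and one relation $[v,w]=1$ for each edge $\{v,w\}$. Since the group determines the graph, each property of $\gam$ has a counterpart in the algebra of $A(\gam)$; see~\cite{Kob} for a survey. This paper concerns the property of having a \emph{Hamiltonian path} or \emph{Hamiltonian cycle}, that is, a path or cycle through all the vertices. We assume $n\geq 2$ when discussing paths and $n\geq 3$ when discussing cycles.

\subsection{Nonvanishing versus independence}

Fix a field $F$, put
\[V=H^1(A(\gam),F),\qquad W=H^2(A(\gam),F),\]
and write $q\colon V\times V\to W$ for the cup product. An ordering $(w_1,\ldots,w_n)$ of a basis of $V$ will be called \emph{Hamiltonian} if the $n-1$ products $q(w_i,w_{i+1})$ are all nonzero. The \emph{rank} of the ordering is the dimension of the span of these products. \emph{Cyclic Hamiltonian} orderings and their ranks are defined in the same way, with $q(w_n,w_1)$ included as an $n^{th}$ product.

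Flores, Kahrobaei and Koberda~\cite{FKK} showed that $\gam$ has a Hamiltonian path (respectively cycle) if and only if every basis of $V$ has a Hamiltonian (respectively cyclic Hamiltonian) ordering. With Le Coz, they later generalized this as follows~\cite[Theorem 1.1]{FKKL}. For a basis $\B$ of $V$, let $\gam_\B$ be the \emph{cohomology basis graph}, in which two elements of $\B$ are adjacent when their product is nonzero. Then $\gam_\B$ always contains a copy of $\gam$.

Both theorems are about the nonvanishing of individual products. In the basis dual to the vertices, however, the products along a Hamiltonian path or cycle are linearly independent. We determine how much of this independence survives an arbitrary change of basis. In contrast to the results just quoted, the answer depends on the field.

\begin{thm}\label{thm:path}
The graph $\gam$ has a Hamiltonian path if and only if every basis of $V$ has a Hamiltonian ordering of rank at least
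\[\begin{cases} n-1&\text{if }\chr F=2,\\ \lfloor n/2\rfloor&\text{if }\chr F\neq 2.\end{cases}\]
\end{thm}

\begin{thm}\label{thm:cycle}
The graph $\gam$ has a Hamiltonian cycle if and only if every basis of $V$ has a cyclic Hamiltonian ordering of rank at least
\[\begin{cases} n&\text{if }\chr F=2,\\ \lfloor n/2\rfloor&\text{if }\chr F\neq 2.\end{cases}\]
\end{thm}

In characteristic two these theorems say that the consecutive products are linearly independent, so the bounds are best possible. In every other characteristic, the loss of a factor of two is unavoidable.

\begin{thm}\label{thm:sharp}
Suppose that $\chr F\neq 2$.
\begin{enumerate}
\item If $\gam$ is the path on $n$ vertices, then $V$ has a basis all of whose Hamiltonian orderings have rank at most $\lceil n/2\rceil+2$.
\item If $\gam$ is the cycle on $n$ vertices, then $V$ has a basis all of whose cyclic Hamiltonian orderings have rank at most $\lceil n/2\rceil+1$.
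\end{enumerate}
\end{thm}

The upper and lower bounds thus differ by at most three for paths and at most two for cycles. We do not determine the exact additive constants.

The characterization in~\cite{FKK} has to quantify over all bases, since $\gam_\B$ may be Hamiltonian when $\gam$ is not. In characteristic two we can remove this quantifier. For a basis $\B=(w_1,\ldots,w_n)$, define the \emph{Hamiltonian class}
\[\h(\B)=\sum_{C}\ \bigwedge_{\{i,j\}\in C}q(w_i,w_j)\ \in\ \Lambda^nW,\]
where $C$ runs over the edge sets of the Hamiltonian cycles of the complete graph on $\{1,\ldots,n\}$. As $-1=1$ in $F$, the edges need not be ordered or oriented.

\begin{thm}\label{thm:class}
Suppose that $\chr F=2$ and $n\geq 3$, and let $\B$ be any one basis of $V$. Then $\gam$ has a Hamiltonian cycle if and only if $\h(\B)\neq 0$. More precisely, if $A$ is the matrix expressing $\B$ in the basis dual to the vertices, then
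\[\h(\B)=\det(A)^2\sum_{C\subseteq\gam}\ \bigwedge_{e\in C}e^*,\]
where the sum is over the Hamiltonian cycles of $\gam$, and $e^*\in W$ is the class dual to the edge $e$.
\end{thm}

Over the field with two elements, $\h(\B)$ is therefore independent of $\B$. It is a canonical element of $\Lambda^nH^2(A(\gam),\mathbb F_2)$ which records all the Hamiltonian cycles of $\gam$.

One might hope to obtain linear independence for the whole copy of $\gam$ provided by~\cite{FKKL}. This is impossible over every field, even for trees; see Proposition~\ref{prop:tree}.

\subsection{Matrices and methods}

For an $n\times n$ matrix $A=(a_i^j)$, with $i$ indexing rows, let $\Delta(A)$ be the $(n-1)\times(n-1)$ matrix of contiguous minors
\[\Delta(A)_i^j=a_i^ja_{i+1}^{j+1}-a_i^{j+1}a_{i+1}^j.\]
This is the first step of Dodgson condensation. Reading the indices modulo $n$ gives an $n\times n$ matrix $\Delta^c(A)$. The linear algebra behind~\cite{FKK} is that the rows of an invertible $A$ can be permuted so that $\Delta(A)$, or $\Delta^c(A)$, has no zero row. Our results amount to the following.

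\begin{prop}\label{prop:matrix}
The rows of any $A\in\GL_n(F)$ can be permuted so that $\Delta(A)$ has no zero row and has rank at least $\lfloor n/2\rfloor$. If $\chr F=2$, they can be permuted so that $\Delta(A)$ is invertible. For $n\geq 3$, both statements also hold for $\Delta^c(A)$.
\end{prop}

The proofs do not use the results of~\cite{FKK,FKKL}. In characteristic two, we show that $\h$ is unchanged by transvections. The cancellation involved is the lollipop move of Thomason~\cite{Tho}. Cancellation modulo two is also central to the Hamiltonicity algorithms of Bj\"orklund~\cite{Bjo} and of Cygan, Kratsch and Nederlof~\cite{CKN}, and invariance properties of the scalar Hamiltonian cycle polynomial in characteristic two appear in~\cite{KCD}. For matchings in place of cycles, a precedent is the argument of Dasgupta, K\'arolyi, Serra and Szegedy~\cite{DKSS}, who find a nonzero Vandermonde determinant by summing over all matchings in characteristic two.

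In the other characteristics we build the path or cycle one edge at a time. The main new tool is an exchange lemma for unions of two bases (Lemma~\ref{lem:exchange}), which lets us choose edges greedily without closing up a short cycle. The constant $1/2$ is reminiscent of Yu's theorem~\cite{Yu} that the permanent rank of a matrix is at least half its rank. The examples for Theorem~\ref{thm:sharp} are built from the matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$, which is extremal there as well.

\section{Cup products and the Hamiltonian class}

We first recall the cup product and reduce the main theorems to Proposition~\ref{prop:matrix}. We then settle characteristic two.

\subsection{Cohomology in degrees one and two}

The following description is standard; see~\cite[Lemma 2.1]{FKK} or~\cite{Kob}.

\begin{lem}\label{lem:coho}
The space $V$ has a basis $\{v^*\}$ indexed by the vertices of $\gam$, and $W$ has a basis $\{e^*\}$ indexed by the edges. The pairing $q$ is alternating. If $e=\{u,v\}$ is an edge then $q(u^*,v^*)=\pm e^*$, and if $u$ and $v$ are not adjacent then $q(u^*,v^*)=0$.
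\end{lem}

\subsection{The easy implication}

By Lemma~\ref{lem:coho}, a Hamiltonian ordering of the basis $\{v^*\}$ is a Hamiltonian path of $\gam$, and a cyclic Hamiltonian ordering is a Hamiltonian cycle. This proves the ``if'' parts of Theorems~\ref{thm:path} and~\ref{thm:cycle}.

\subsection{Reduction to matrices}

Suppose that $v_1,\ldots,v_n$ is a Hamiltonian path of $\gam$, and write a given basis as $w_i=\sum_ja_i^jv_j^*$. In the basis of $W$ indexed by the edges, the coefficient of $q(v_j^*,v_{j+1}^*)$ in $q(w_i,w_{i+1})$ is $\Delta(A)_i^j$. Hence the rows of $\Delta(A)$ are the images of the consecutive products under a linear map $W\to F^{n-1}$. This map is an isomorphism when $\gam$ is itself a path. The same holds for cycles and $\Delta^c(A)$. Thus, over a given field, Proposition~\ref{prop:matrix} is equivalent to the ``only if'' parts of Theorems~\ref{thm:path} and~\ref{thm:cycle}.

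\subsection{Invariance in characteristic two}

In this subsection $\chr F=2$. Everything follows from one transformation rule.

\begin{lem}\label{lem:invariance}
Let $q\colon V\times V\to W$ be any alternating pairing, with $\dim V=n\geq 3$. If a basis $\B'$ is obtained from a basis $\B$ by the matrix $A\in\GL_n(F)$, then $\h(\B')=\det(A)^2\,\h(\B)$.
\end{lem}

\begin{proof}
The group $\GL_n(F)$ is generated by diagonal matrices and elementary transvections. The diagonal case holds because each vertex lies on two edges of each cycle. By symmetry, it remains to consider replacing $w_1$ by $w_1+\lambda w_2$. Write $q_{ij}=q(w_i,w_j)$. The substitution replaces $q_{1j}$ by $q_{1j}+\lambda q_{2j}$ for $j\neq 1$, so
\[\h(\B')=\h(\B)+\lambda h_1+\lambda^2h_2,\]
where $h_m$ collects the terms in which $m$ of the two factors $q_{1j}$ have been changed to $q_{2j}$. We show that $h_1=h_2=0$.

A Hamiltonian cycle with a marked edge at $1$ is the same as an ordering $(p_1,\ldots,p_n)$ of $\{1,\ldots,n\}$ with $p_1=1$, the marked edge being $\{p_n,1\}$. Therefore
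\[h_1=\sum_{p}q_{p_1p_2}\wedge\cdots\wedge q_{p_{n-1}p_n}\wedge q_{p_n2}.\]
Let $k$ be the index with $p_k=2$. If $k=n$, the term vanishes since $q_{22}=0$. If $k=n-1$, it vanishes since a factor is repeated. If $k\leq n-2$, then reversing the segment $p_{k+1},\ldots,p_n$ gives a different ordering with the same factors. These terms cancel in pairs, so $h_1=0$.

The sum $h_2$ has one term for each Hamiltonian cycle $C$. If $1$ and $2$ are adjacent in $C$, the term contains $q_{22}$ and vanishes. Otherwise, deleting $1$ and $2$ from $C$ leaves two nonempty paths. The factors of the term are then the $q_{ij}$ for the edges of these paths, together with $q_{2j}$ for each of their four ends $j$. If the path containing $3$ is a single vertex, then $q_{23}$ is repeated and the term vanishes. If not, we may reattach this path to $1$ and $2$ the other way round. This is an involution without fixed points which preserves the term, so $h_2=0$.
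\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For the basis $\{v^*\}$ the formula follows from Lemma~\ref{lem:coho}, and Lemma~\ref{lem:invariance} extends it to every basis. Distinct Hamiltonian cycles of $\gam$ contribute distinct members of the standard basis of $\Lambda^nW$, so the sum vanishes only if it is empty.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:path} and~\ref{thm:cycle} when $\chr F=2$]
Let $\B$ be a basis of $V$. If $\gam$ has a Hamiltonian cycle, then some summand of $\h(\B)$ is nonzero. Its $n$ factors are linearly independent, so it gives a cyclic Hamiltonian ordering of rank $n$.

If $\gam$ has a Hamiltonian path, add a vertex $v_0$ adjacent to all others. The new graph has a Hamiltonian cycle, and by Lemma~\ref{lem:coho} its cup product extends $q$. So $\B\cup\{v_0^*\}$ has a cyclic ordering with linearly independent consecutive products. Deleting $v_0^*$ leaves a Hamiltonian ordering of $\B$ of rank $n-1$.
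\end{proof}

\begin{rem}
Lemma~\ref{lem:coho} also holds over $\mathbb Z$, and integer vectors that are independent modulo two are independent. Hence full linear independence can be achieved for every basis of $H^1(A(\gam),\mathbb Z)$, although by Theorem~\ref{thm:sharp} it can fail over $\mathbb Q$.
\end{rem}

\section{Double bases and Hamiltonian paths}\label{sec:path}

In this section and the next, $\chr F\neq 2$.

\subsection{An exchange lemma}

We work with finite indexed families $\E$ of vectors, in which a vector may occur several times. We use the same letter for a family and its index set. We write $\E+z$ for the family with a vector $z$ adjoined, and $\E-i$ for the family with the member indexed by $i$ removed.

\begin{defin}
A family of vectors is a \emph{double basis} of a vector space $U$ if it can be partitioned into two bases of $U$. It is a double basis of a quotient of $U$ if its image in that quotient is one.
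\end{defin}

\begin{lem}\label{lem:exchange}
Let $\omega$ be an alternating bilinear form on a finite dimensional space $U$, and let $z,z'\in U$ satisfy $\omega(z,z')\neq 0$. Let $\E=(u_i)$ be a family such that $\E+z$ is a double basis of $U$, and let $N$ be a set of pairwise disjoint two-element subsets of $\E$. Then there is a pair $\{i,j\}\subseteq\E$, not belonging to $N$, such that $\omega(u_i,u_j)\neq 0$ and $\E-i-j+z'$ is a double basis of $U/\langle z\rangle$.
\end{lem}

The difficulty lies in avoiding $N$. We postpone the proof to Subsection~\ref{ss:exchange}, and first explain how the lemma is used.

\subsection{Growing a path}\label{ss:grow}

Fix $A\in\GL_n(F)$. Let $x_1,\ldots,x_n$ be the standard basis of $F^n$, write $u^k$ for the $k^{th}$ coordinate of $u$, and put
\[\omega_k(u,w)=u^kw^{k+1}-u^{k+1}w^k,\qquad U_k=F^n/\langle x_1,\ldots,x_{k-1}\rangle,\]
with superscripts read modulo $n$. The forms $\omega_k,\ldots,\omega_{n-1}$ descend to $U_k$.

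A \emph{linear forest} will mean a disjoint union of paths whose vertex set is the set of all rows of $A$. Its family of \emph{ends} contains $2-\deg(r)$ copies of each row $r$. Every component, including an isolated vertex, has exactly two ends. Joining two ends from different components gives another linear forest, and removes just those two ends from the family.

\begin{lem}\label{lem:step}
Let $1\leq k\leq\ell\leq n-1$, and let $G$ be a possibly empty family of vectors lying in the radicals of all of $\omega_k,\ldots,\omega_\ell$. Let $\E=(u_i)$ be a subfamily of the ends of a linear forest, such that $\E+G+x_k$ is a double basis of $U_k$. Call $\{i,j\}\subseteq\E$ \emph{admissible} if these ends belong to different components and $\E-i-j+G+x_{k+1}$ is a double basis of $U_{k+1}$. Then $(1,0,\ldots,0)$ lies in the span of the vectors
\[\bigl(\omega_k(u_i,u_j),\ldots,\omega_\ell(u_i,u_j)\bigr),\qquad \{i,j\}\text{ admissible}.\]
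\end{lem}

\begin{proof}
If not, some linear functional vanishes on these vectors and takes the value $1$ on $(1,0,\ldots,0)$. That is, some form
\[\omega=\omega_k+t_{k+1}\omega_{k+1}+\cdots+t_\ell\omega_\ell\]
on $U_k$ vanishes on all admissible pairs. We have $\omega(x_k,x_{k+1})=1$. Apply Lemma~\ref{lem:exchange} to the family $\E+G$, with $z=x_k$ and $z'=x_{k+1}$, and with $N$ the set of pairs in $\E$ belonging to a common component. The resulting pair has nonzero $\omega$--value, so it avoids $G$. It is therefore admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix} for $\Delta(A)$ when $\chr F\neq 2$]
Here the \emph{product} of two rows is their image under $(\omega_1,\ldots,\omega_{n-1})$. We need a Hamiltonian path on the rows whose edges have nonzero products spanning a space of dimension at least $\lfloor n/2\rfloor$.

Let $\Phi_1$ be the forest with no edges, whose ends are two copies of each row. Choose a row $r$ such that $x_1$ and the rows other than $r$ form a basis, and let $\E_1$ consist of all the ends except one copy of $r$. Then $\E_1+x_1$ is a double basis of $U_1$. Take $\ell=n-1$, and let $G$ be empty.

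For $k=1,\ldots,n-1$ we perform the following step. We are given a linear forest $\Phi_k$ and a subfamily $\E_k$ of its ends satisfying the hypothesis of Lemma~\ref{lem:step}. Let $Z_k$ be the span of the products along the edges of $\Phi_k$.
\begin{enumerate}
\item If some admissible pair has its product outside $Z_k$, choose such a pair, and call the step \emph{productive}.
\item Otherwise call the step \emph{idle}. Now $Z_k$ contains the products of all admissible pairs. By Lemma~\ref{lem:step}, it contains a vector $g_k$ whose coordinates $k,k+1,\ldots,\ell$ are $1,0,\ldots,0$. Choose an admissible pair with nonzero product, which exists by the same lemma.
\end{enumerate}
Join the chosen ends to obtain $\Phi_{k+1}$, and remove them from $\E_k$ to obtain $\E_{k+1}$. By admissibility, $\Phi_{k+1}$ is a linear forest and $\E_{k+1}+G+x_{k+1}$ is a double basis of $U_{k+1}$.

The linear forest $\Phi_n$ has $n-1$ edges, so it is a Hamiltonian path. All its products are nonzero. Let $\rho$ be the dimension of their span. There are $\rho$ productive steps. The vectors $g_k$ from the idle steps lie in this span and are linearly independent, since $g_k$ has $k^{th}$ coordinate $1$ while $g_j$ has $k^{th}$ coordinate $0$ for $j<k$. So there are at most $\rho$ idle steps. Thus $n-1\leq 2\rho$, which gives $\rho\geq\lfloor n/2\rfloor$.
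\end{proof}

\subsection{Proving Lemma~\ref{lem:exchange}}\label{ss:exchange}

Let $K=F(s_i:i\in\E)$ be a field of rational functions in independent variables. A subscript $K$ denotes extension of scalars, and we extend $\omega$ to $U_K$. For $I\subseteq\E$ we identify $K^I$ with the vectors in $K^\E$ supported on $I$. For $c\in K^\E$, put
\[L(c)=\sum_ic_iu_i\in U_K,\qquad sc=(s_ic_i)_{i\in\E}.\]
We need two observations. The first is the usual representation of a union of matroids; cf.~\cite{PW}.

\begin{lem}\label{lem:laplace}
Let $X,Y\subseteq U$ be subspaces, and let $I\subseteq\E$ have $\dim U/X+\dim U/Y$ elements. The map
\[K^I\to(U/X)_K\oplus(U/Y)_K,\qquad c\mapsto\bigl(L(c),L(sc)\bigr)\]
is bijective if and only if $I$ can be partitioned into a basis of $U/X$ and a basis of $U/Y$.
\end{lem}

\begin{proof}
By Laplace expansion, the determinant of the map is
\[\sum_{J\subseteq I,\ |J|=\dim U/Y}\pm\det\nolimits_{U/X}(u_i:i\in I\setminus J)\,\det\nolimits_{U/Y}(u_j:j\in J)\prod_{j\in J}s_j,\]
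and different sets $J$ give different monomials.
\end{proof}

\begin{lem}\label{lem:trdeg}
Let $I\subseteq\E$ be nonempty, and let $X,Y\subseteq F^I$ be subspaces. Suppose that $c\in X_K$ satisfies $sc\in Y_K$, and that $c_i\neq 0$ for all $i\in I$. Then $\dim X+\dim Y\geq|I|+1$.
\end{lem}

\begin{proof}
Expand $c$ in a basis of $X$ and $sc$ in a basis of $Y$. After rescaling $c$, we may assume that one of its coefficients is $1$. The other $\dim X+\dim Y-1$ coefficients generate an extension of $F$ which contains $s_i=(sc)_i/c_i$ for all $i\in I$. This extension has transcendence degree at least $|I|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $d=\dim U$, so that $|\E|=2d-1$. Note that $z$ and $z'$ are linearly independent. By hypothesis, $\E$ can be partitioned into a basis of $U$ and a basis of $U/\langle z\rangle$. By Lemma~\ref{lem:laplace}, there are unique $\alpha,\beta\in K^\E$ with
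\[L(\alpha)=0,\quad L(s\alpha)\in z'+Kz,\qquad L(\beta)=z,\quad L(s\beta)\in Kz,\]
and they form a basis of
\[P=\{c\in K^\E: L(c)\in Kz,\ L(sc)\in Kz+Kz'\}.\]
If $\beta_i\alpha_j-\alpha_i\beta_j\neq 0$, then no nonzero element of $P$ is supported on $I=\E-i-j$. The map of Lemma~\ref{lem:laplace} for $X=\langle z\rangle$ and $Y=\langle z,z'\rangle$ is then injective, and hence bijective, since both sides have dimension $2d-3$. In this case $\E-i-j+z'$ is a double basis of $U/\langle z\rangle$. It therefore suffices to find $\{i,j\}\notin N$ for which
\[Q_{ij}=(\beta_i\alpha_j-\alpha_i\beta_j)\,\omega(u_i,u_j)\]
is nonzero. Suppose that there is no such pair.

The matrix $Q$ is symmetric with zero diagonal. With $y_j=\omega(z,u_j)\in F$, its column sums are
\[\sum_iQ_{ij}=\alpha_j\,\omega(L(\beta),u_j)-\beta_j\,\omega(L(\alpha),u_j)=\alpha_jy_j.\]
Hence $\alpha_jy_j=0$ if $j$ lies in no pair of $N$, and $\alpha_iy_i=Q_{ij}=\alpha_jy_j$ if $\{i,j\}\in N$. It follows that
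\[D=\{j\in\E:\alpha_jy_j\neq 0\}\]
is the union of some number $t$ of pairs from $N$. Moreover $t\geq 1$, because
\[\sum_js_j\alpha_jy_j=\omega(z,L(s\alpha))=\omega(z,z')\neq 0.\]

Let $S\supseteq D$ be the support of $\alpha$, and put
\[R=\{c\in F^S:L(c)=0\},\qquad R'=\{c\in F^S:L(c)\in\langle z,z'\rangle\}.\]
Then $R$ has codimension at most two in $R'$, and we have $\alpha\in R_K$ and $s\alpha\in R'_K$. Inside $K^S$, the intersection $R_K\cap s^{-1}R'_K$ consists of elements of $P$ killed by $L$, so it is the line $K\alpha$. Thus
\begin{equation}\label{eq:dim}
\dim R+\dim R'\leq|S|+1.
\end{equation}
Let $X\subseteq R$ be the subspace cut out by the equations
\begin{equation}\label{eq:pairs}
c_iy_i=c_jy_j\qquad\text{for the $t$ pairs $\{i,j\}\in N$ contained in $D$}.
\end{equation}
These have coefficients in $F$ and are satisfied by $\alpha$, so $\alpha\in X_K$. Lemma~\ref{lem:trdeg} gives $\dim X+\dim R'\geq|S|+1$. Comparing with~\eqref{eq:dim}, we conclude that $X=R$.

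Now let $\pi\colon F^S\to F^D$ be the coordinate projection, and let $c\in R$. Since $y_j\neq 0$ on $D$, the vector $\pi(c)$ is determined by the $t$ common values in~\eqref{eq:pairs}. Since $y_j=0$ on $S\setminus D$, twice the sum of these values is
\[\sum_{j\in S}c_jy_j=\omega(z,L(c))=0.\]
As $\chr F\neq 2$, we obtain $\dim\pi(R)\leq t-1$, and so $\dim\pi(R')\leq t+1$. On the other hand, Lemma~\ref{lem:trdeg} applied to the restriction of $\alpha$ to $D$ gives
\[\dim\pi(R)+\dim\pi(R')\geq|D|+1=2t+1.\]
This contradiction proves the lemma, and completes the proof of Theorem~\ref{thm:path}.
\end{proof}

\section{Closing the path to a cycle}

For cycles we run the procedure of Subsection~\ref{ss:grow}, but choose the first edge and the last two edges separately. In this section the product of two rows is their image under $q=(\omega_1,\ldots,\omega_n)$, and $n\geq 3$. The following lemma supplies the last two edges.

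\begin{lem}\label{lem:close}
Let $\Phi$ be a linear forest with two components, whose four ends together with $x_{n-2}$ and $x_n$ form a double basis of $U_{n-2}$. Then $\Phi$ can be completed to a Hamiltonian cycle by two edges with nonzero products, on at least one of which $\omega_{n-2}$ is nonzero.
\end{lem}

\begin{proof}
Let $a,b$ be the ends of one component and $c,d$ those of the other. As $n\geq 3$, adding either the edges $ac,bd$ or the edges $ad,bc$ gives a Hamiltonian cycle. Apply Lemma~\ref{lem:step} with $k=\ell=n-2$ and $G=(x_n)$. After renaming the ends, we find that $\omega_{n-2}(a,c)\neq 0$ and that $b,d,x_{n-1},x_n$ is a double basis of $U_{n-1}$. If $q(b,d)\neq 0$, we add $ac$ and $bd$.

Suppose that $q(b,d)=0$. Then $b$ and $d$ are nonzero and proportional in $U_{n-1}$, so they lie in different halves of this double basis. One of them forms a basis with $x_n$, and hence both $b^{n-1}$ and $d^{n-1}$ are nonzero. Observe that if $u^{n-1}\neq 0$ and $q(u,w)=0$, then the vanishing of $\omega_{n-2}$ and $\omega_{n-1}$ makes $w$ a multiple of $u$ in $U_{n-2}$. So $b$ and $d$ span the same line in $U_{n-2}$. A line contains at most two members of a double basis, so this line contains neither $a$ nor $c$. By the same observation, $q(a,d)\neq 0$ and $q(b,c)\neq 0$.

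If $\omega_{n-2}(a,d)$ and $\omega_{n-2}(b,c)$ both vanished, then $(a^{n-2},a^{n-1})$ and $(c^{n-2},c^{n-1})$ would be multiples of the nonzero vector $(b^{n-2},b^{n-1})$. This would contradict $\omega_{n-2}(a,c)\neq 0$. We may therefore add $ad$ and $bc$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix} for $\Delta^c(A)$ when $\chr F\neq 2$]
Laplace expansion along the columns $n$ and $1$ gives rows $r,r'$ with $\omega_n(r,r')\neq 0$, such that the other rows together with $x_1$ and $x_n$ form a basis. Let $\Phi_1$ have the single edge $rr'$, and let $\E_1$ be the family of all its ends. Then $\E_1+x_n+x_1$ is a double basis of $U_1$.

Take $\ell=n-2$ and $G=(x_n)$. This is allowed because $x_n$ lies in the radicals of $\omega_1,\ldots,\omega_{n-2}$. Perform the steps $k=1,\ldots,n-3$ of Subsection~\ref{ss:grow}. The resulting forest $\Phi_{n-2}$ has $n-2$ edges, and $\E_{n-2}$ consists of all four of its ends. Lemma~\ref{lem:close} completes it to a Hamiltonian cycle, all of whose products are nonzero.

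Let $Z$ be the span of these products, and let $\rho=\dim Z$. The first edge already has nonzero product, so there are at most $\rho-1$ productive steps. The vectors $g_k$ from the idle steps are linearly independent and have coordinate $n-2$ equal to zero. By Lemma~\ref{lem:close}, this coordinate does not vanish identically on $Z$, so there are at most $\rho-1$ idle steps. Hence $n-3\leq 2\rho-2$, which gives $\rho\geq\lfloor n/2\rfloor$.
\end{proof}

This completes the proof of Theorem~\ref{thm:cycle}.

\section{Examples and sharpness}

\subsection{Folding a path or a cycle}

The bases in Theorem~\ref{thm:sharp} come from folding the graph in half.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $k=\lfloor n/2\rfloor-2$ for the path and $k=\lfloor n/2\rfloor$ for the cycle. If $k<2$, the stated bound is at least the number of edges of $\gam$, so we assume that $k\geq 2$. Choose consecutive vertices
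\[a_1,\ldots,a_k,b_k,\ldots,b_1\]
of $\gam$. In the case of the path, leave at least two further vertices on each side. Let $\B$ be obtained from the basis $\{v^*\}$ by replacing each pair $a_i^*,b_i^*$ with
\[\LL_i=\{a_i^*+b_i^*,\ a_i^*-b_i^*\}.\]
This is a basis because $\chr F\neq 2$. In $\gam_\B$, the neighbors of $\LL_i$ lie in $\LL_{i-1}\cup\LL_{i+1}$ for $1<i<k$, and those of $\LL_k$ lie in $\LL_{k-1}\cup\LL_k$. For $i<k$ and signs $\epsilon,\delta$, we have
\[q(a_i^*+\epsilon b_i^*,\ a_{i+1}^*+\delta b_{i+1}^*)=q(a_i^*,a_{i+1}^*)+\epsilon\delta\,q(b_i^*,b_{i+1}^*).\]
So two disjoint edges between $\LL_i$ and $\LL_{i+1}$ have the same product.

Let $H$ be a Hamiltonian path, respectively cycle, of $\gam_\B$. Every element of every $\LL_i$ has degree two in $H$. Indeed, in the case of the path, the duals of the two leaves of $\gam$ have degree one in $\gam_\B$, so they are the endpoints of $H$.

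If $H$ omits the edge inside $\LL_k$, it contains all four edges between $\LL_{k-1}$ and $\LL_k$. Then $H$ is a $4$--cycle of rank two, and we are done. Assume that $H$ contains the edge inside $\LL_k$, and argue by downward induction on $i<k$. Suppose that $\LL_{i+1}\cup\cdots\cup\LL_k$ is the vertex set of a subpath of $H$ whose endpoints are the elements of $\LL_{i+1}$. Each endpoint has one more neighbor in $H$. This neighbor lies outside the subpath, and hence in $\LL_i$. The two neighbors are distinct, for otherwise $H$ would contain a cycle missing an element of $\LL_i$. So $H$ contains two disjoint edges between $\LL_i$ and $\LL_{i+1}$, and the induction continues.

We have found $k-1$ disjoint pairs of edges of $H$, such that the two edges in each pair have the same product up to sign. The rank is therefore at most $(n-1)-(k-1)=\lceil n/2\rceil+2$ for the path, and at most $n-(k-1)=\lceil n/2\rceil+1$ for the cycle.
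\end{proof}

\subsection{Other graphs}

Even in characteristic two, linear independence does not extend from paths and cycles to arbitrary graphs.

\begin{prop}\label{prop:tree}
Over any field $F$, there are a tree $\gam$ and a basis $\B$ of $V$ such that the products along the edges of every copy of $\gam$ in $\gam_\B$ are linearly dependent.
\end{prop}

\begin{proof}
Start with the path $a,x,c,y,d,z,b$, and attach $5$, $10$, $15$ and $20$ leaves to $a$, $b$, $c$ and $d$ respectively. Form $\B$ from $\{v^*\}$ by replacing $x^*,y^*,z^*$ with
\[w_1=x^*+y^*,\qquad w_2=x^*+y^*+z^*,\qquad w_3=y^*+z^*.\]
The vertices $a,b,c,d$ have degrees $6,11,17,22$ in $\gam$, and their duals have degrees $7,12,18,23$ in $\gam_\B$. The $w_i$ have degree at most four, and the other elements of $\B$ have degree one. Hence any embedding of $\gam$ in $\gam_\B$ sends $a,b,c,d$ to their duals, and sends $\{x,y,z\}$ onto $\{w_1,w_2,w_3\}$.

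Suppose that the products along the edges are independent. Since $q(b^*,w_1)=0$, the image of $z$ is not $w_1$. Since $q(c^*,w_1)=q(c^*,w_2)$, the image of $\{x,y\}$ is not $\{w_1,w_2\}$. So $z$ maps to $w_2$. In the same way, $q(a^*,w_3)=0$ and $q(d^*,w_2)=q(d^*,w_3)$ force $x$ to map to $w_2$, which is absurd.
\end{proof}

\section{Remaining questions}

Away from characteristic two, our bounds leave an additive constant undetermined.

\begin{quest}
If $\gam$ has a Hamiltonian cycle, does every basis of $V$ have a cyclic Hamiltonian ordering of rank at least $\lceil n/2\rceil+1$?
\end{quest}

The greedy procedure controls the total rank, but it does not control how the dependencies are distributed.

\begin{quest}
In Theorems~\ref{thm:path} and~\ref{thm:cycle}, can the ordering always be chosen so that the consecutive products split into two linearly independent families?
\end{quest}

Finally, one would like to know what separates paths and cycles from the tree of Proposition~\ref{prop:tree}.

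\begin{quest}
Suppose that $\chr F=2$. For which graphs $\gam$ does every $\gam_\B$ contain a copy of $\gam$ whose products form a basis of $W$?
\end{quest}

\end{document}
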